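\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\f}{\varphi}

\begin{document}

\title[Grothendieck inequalities with two indices]
{Operator space Grothendieck inequalities with two different indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the jointly completely bounded bilinear forms on $E\times F$, where $E\subset L_p(M)$ and $F\subset L_q(N)$ are subspaces of noncommutative Lebesgue spaces and $2\le q\le p\le\infty$ (for $p=\infty$, $E$ is exact or a C*-algebra). They are the forms which satisfy a Grothendieck inequality with geometric means of positive functionals. Equivalently, the associated map $E\to F^*$ factors through the direct sum of a $q$-row and a $q$-column space. The constants do not depend on $p$ and $q$. The case $p=q$ is a theorem of Xu, and in that case we find the best constants in its square function formulation. We also compute exactly the completely bounded norm of a Schur multiplier from $S_p$ to $S_{q'}$, for all $p,q\ge2$. This solves two problems posed by Xu.
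\end{abstract}

\maketitle
\setcounter{section}{-1}

\noindent{\bf Plan:}
\begin{itemize}
\item[0.] Introduction
\item[1.] Preliminaries
\item[2.] A Khintchine inequality with constant one
\item[3.] Weighted amplifications
\item[4.] Splitting a bilinear form
\item[5.] Proof of Theorem \ref{G}
\item[6.] Proof of Theorem \ref{S}
\item[7.] Applications
\end{itemize}

\section{Introduction}

The Grothendieck theorem of Pisier and Shlyakhtenko \cite{PS} describes the jointly completely bounded (j.c.b.) bilinear forms on a pair of exact operator spaces. Haagerup and Musat \cite{HM2} established it for arbitrary C*-algebras, with the best constant, and Regev and Vidick \cite{RV} gave an elementary approach to both results. The counterpart for noncommutative $L_p$-spaces is due to Xu \cite{X1}. If $2<p<\infty$ and $E,F\subset L_p(M)$, a bilinear form $u$ on $E\times F$ is j.c.b.\ exactly when
\begin{equation}\label{xu}
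|u(a,b)|\le K\Big[\big(f_1(aa^*)\,g_1(b^*b)\big)^{1/2}+\big(f_2(a^*a)\,g_2(bb^*)\big)^{1/2}\Big]
\end{equation}
for some constant $K$ and some positive unit functionals $f_i,g_i$ on $L_{p/2}(M)$. An equivalent condition is that the associated map $\wt u:E\to F^*$ factors through $R_p\oplus_pC_p$, the direct sum of a $p$-row and a $p$-column space.

In the Banach space theorems of Maurey \cite{Ma} and Lust-Piquard \cite{LP}, the two variables may have different indices $p,q\ge2$, and the inequality keeps its shape. For operator spaces this is no longer so. When $p\ne q$, the canonical pairing of $R_p$ with $C_q$ satisfies \eqref{xu} but is not j.c.b. Xu asked for the correct inequality in this situation \cite[Problem 7.8]{X1}, and for a description of the completely bounded (c.b.) Schur multipliers from $S_p$ to $S_{q'}$ \cite[Problem 7.7]{X1}. Maps into row and column spaces are treated in \cite{P2} and \cite[Theorem 0.2]{X1}, and Junge and Parcet \cite{JPa} obtained factorizations through noncommutative $L_p$-spaces for completely summing maps. To our knowledge the two problems had remained open. We solve both.

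\medskip

By symmetry we may suppose $q\le p$. The pair $p=q=2$ is trivial and the pair $p=q=\infty$ is the subject of \cite{PS,HM2}. So we take
\[
2\le q\le p\le\infty,\qquad p>2,\qquad q<\infty,
\]
and we set
\[
\al=1-\frac2p,\qquad \be=1-\frac2q,\qquad \frac1r=1-\frac1p-\frac1q=\frac{\al+\be}2,\qquad \theta=\frac{\al-\be}{2\al}\in\Big[0,\frac12\Big].
\]
Thus $\frac1q=\frac{1-\theta}p+\frac\theta{p'}$, where $p'$ is the conjugate index. For finite sequences $a=(a_k)$ in $L_p(M)$ and $\mu=(\mu_k)$ in $(0,\infty)$ put
\[
[a]_{p,\mu}=\Big\|\sum_k\mu_k^{1-2/p}a_ka_k^*\Big\|_{p/2}^{1/2}+\Big\|\sum_k\mu_k^{-(1-2/p)}a_k^*a_k\Big\|_{p/2}^{1/2}.
\]
We write $[a]_p$ when all $\mu_k=1$. The set of positive functionals of norm at most one on $L_{p/2}(M)$ is denoted by $\mathcal P_p(M)$. For $p=\infty$, the algebra $L_\infty(M)=M$ may be any C*-algebra. The symbol $\gamma_X$ stands for the norm of c.b.\ factorization through $X$, where row and column spaces may have any Hilbertian dimension.

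\begin{thm}\label{G}
Let $p,q$ be as above and let $E\subset L_p(M)$, $F\subset L_q(N)$ be closed subspaces. If $p=\infty$, assume that $E=M$ or that $E$ is exact. Let $\kappa$ be the exactness constant of $E$ in the last case, and $\kappa=1$ in all other cases. For a bilinear form $u:E\times F\to\C$ the following are equivalent.
\begin{enumerate}[{\rm i)}]
\item $\|u\|_{jcb}\le K_1$ for some $K_1$.
\item There is $K_2$ such that for all finite sequences $(a_k)\subset E$, $(b_k)\subset F$ and $(\mu_k)\subset(0,\infty)$
\begin{equation}\label{G2}
\Big|\sum_ku(a_k,b_k)\Big|\le K_2\,[a]_{p,\mu}\,[b]_{q,\mu}.
\end{equation}
\item There are $K_3$, $f_1,f_2\in\mathcal P_p(M)$ and $g_1,g_2\in\mathcal P_q(N)$ such that on $E\times F$
\begin{equation}\label{G3}
\begin{split}
|u(a,b)|\le K_3\Big[&\big(f_1(aa^*)^{1-\theta}f_2(a^*a)^{\theta}\,g_1(b^*b)\big)^{1/2}\\
+&\big(f_1(aa^*)^{\theta}f_2(a^*a)^{1-\theta}\,g_2(bb^*)\big)^{1/2}\Big].
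\end{split}
\end{equation}
\item $u=u_1+u_2$ with $\max\{\gamma_{R_q}(\wt u_1),\gamma_{C_q}(\wt u_2)\}\le K_4$ for some $K_4$.
\item $\gamma_{R_q\oplus_qC_q}(\wt u)\le K_5$ for some $K_5$.
\end{enumerate}
The best constants satisfy
\begin{equation}\label{const}
K_2\le\kappa K_1,\quad K_1\le4K_2,\quad K_3\le2\sqrt2\,K_2,\quad K_4\le4K_3,\quad K_1\le K_5\le2K_4.
\end{equation}
The first inequality is optimal for every $p=q$, and the second for every pair $(p,q)$.
\end{thm}

For $p=q$ we have $\theta=0$, so that \eqref{G3} is \eqref{xu}. We then recover the main theorem of \cite{X1}, and the unspecified constants relating i) and ii) there are replaced by the best ones: $K_2\le\|u\|_{jcb}\le4K_2$. For $q<p$, the geometric means in \eqref{G3} are those which govern maps into $R_q$ and $C_q$ in \cite[Theorem 0.2]{X1}. The two variables now behave differently. The smaller index is the only one for which v) holds in general, and a j.c.b.\ form always extends in the second variable but need not extend in the first (section \ref{appl}). We do not determine the best constants in the remaining inequalities of \eqref{const}, nor in the first one for a fixed pair $q<p$.

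For Schur multipliers the answer is an equality. Given $\Lambda\subset\mathbb N\times\mathbb N$, let $S_p^\Lambda$ be the closed span in $S_p$ of the matrix units $e_{ij}$ with $(i,j)\in\Lambda$.

\begin{thm}\label{S}
Let $2\le p,q\le\infty$, in either order and not both equal to $2$, and let $\frac1r=1-\frac1p-\frac1q$. For every $\f:\Lambda\to\C$, the Schur multiplier $M_\f:S_p^\Lambda\to S_{q'}$ satisfies
\[
\|M_\f\|_{cb}=\inf\big\{\|\xi\|_{2r}\|\zeta\|_{2r}\ :\ \xi,\zeta\ge0,\ \ |\f_{ij}|\le\xi_i\zeta_j\text{ for all }(i,j)\in\Lambda\big\}.
\]
The infimum is attained whenever it is finite.
\end{thm}

For $p=q$ this was known up to a constant factor: see \cite[Theorem 4.2]{PS} and \cite[Corollary 7.6]{X1}.

\medskip

The proofs use neither generalized circular systems nor vector-valued $L_p$-spaces over QWEP algebras, which are the tools of \cite{X1}. We test $u$ on Gaussian random matrices, in the tradition of Junge and Pisier \cite{JP}. The necessary Khintchine inequality is in section \ref{khin}. The weights $\mu_k$ are produced in section \ref{amp} by matrix blocks of unequal sizes. This adapts to $L_p\times L_q$ the use made by Regev and Vidick \cite{RV} of the embezzlement states of \cite{vDH}. To pass from the inequality to the factorization, we extend in section \ref{split} a splitting lemma of Pisier to geometric means. Sections \ref{pfG} and \ref{pfS} contain the proofs of the two theorems, and section \ref{appl} some consequences.

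\section{Preliminaries}\label{prelim}

\noindent{\bf 1.1.} {\it Conventions.} We follow \cite[section 1]{X1} for Haagerup $L_p$-spaces and their operator space structure, and for the spaces $S_p^n[E]$ of \cite{P1}. If $E\subset L_p(M)$, then $S_p^n[E]$ is $M_n(E)$ with the norm $\|\cdot\|_p$ of $L_p(M_n\ot M)$. We write $S_p^I[E]$ when the matrices are indexed by a finite set $I$. The $q$-column and $q$-row spaces over a Hilbert space $H$ are $H_q^c$ and $H_q^r$. The dual of $C_q$ is $R_q=C_{q'}$. We use the convention $0^0=1$.

Let $x\in S_p^n[E]$ and let $\la,\nu$ be probability vectors. Compression to the diagonal is contractive on $L_{p/2}(M_n\ot M)$. Applying this to $xx^*$ and $x^*x$, and then H\"older's inequality with $\al+\frac2p=1$, we get
\begin{equation}\label{diag}
\Big\|\sum_{i,j}\la_i^\al x_{ij}x_{ij}^*\Big\|_{p/2}\le\|x\|_p^2,\qquad
\Big\|\sum_{i,j}\nu_j^\al x_{ij}^*x_{ij}\Big\|_{p/2}\le\|x\|_p^2.
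\end{equation}
The same holds with $(q,\be)$ in place of $(p,\al)$.

\medskip\noindent{\bf 1.2.} {\it A formula for the j.c.b.\ norm.}

\begin{lem}\label{norm}
Let $p,q,r$ be as in Theorem \ref{S} and let $E,F$ be operator spaces. Then $\|u\|_{jcb}$ is the least $K$ such that
\begin{equation}\label{test}
\Big|\sum_{i,j}s_it_j\,u(x_{ij},y_{ij})\Big|\le K\,\|s\|_{2r}\|t\|_{2r}\,\|x\|_{S_p^n[E]}\|y\|_{S_q^n[F]}
\end{equation}
for all $n$, all matrices $x,y$ and all $s,t\in\mathbb R_+^n$.
\end{lem}

\begin{proof}
We use three facts from \cite{P1}, recalled in \cite[Lemma 1.1, (1.5), (1.2)]{X1}. First, $\|\wt u\|_{cb}$ is the supremum of the norms of $I\ot\wt u:S_p^n[E]\to S_p^n[F^*]$. Second, since $\frac1r=\frac1{q'}-\frac1p$,
\[
\|z\|_{S_p^n[F^*]}=\sup\big\{\|AzB\|_{S_{q'}^n[F^*]}:\ \|A\|_{2r},\|B\|_{2r}\le1\big\}.
\]
Third, $S_{q'}^n[F^*]$ is the dual of $S_q^n[F]$ for the bracket $\sum z_{ij}(y_{ij})$. All these norms are invariant under left and right multiplication by scalar unitaries. So $A$ and $B$ may be taken positive and diagonal, which gives the lemma.
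\end{proof}

By homogeneity and continuity, it is enough to check \eqref{test} when $\|x\|_p,\|y\|_q\le1$ and
\begin{equation}\label{prob}
s_i=\la_i^{1/2r},\qquad t_j=\nu_j^{1/2r},
\end{equation}
where $\la,\nu$ are probability vectors with positive entries.

\medskip\noindent{\bf 1.3.} {\it Forms dominated by a single term.} The next lemma is a bilinear version of the easy implication in \cite[Theorem 0.2]{X1}.

\begin{lem}\label{one}
Let $p,q,E,F$ be as in Theorem \ref{G}. Let $w$ be a bilinear form such that
\[
|w(a,b)|^2\le f_1(aa^*)^{1-\theta}f_2(a^*a)^\theta\,g(b^*b),\qquad a\in E,\ b\in F,
\]
with $f_1,f_2\in\mathcal P_p(M)$ and $g\in\mathcal P_q(N)$. Then $w$ extends to a form $W$ on $E\times L_q(N)$ with $\gamma_{R_q}(\wt W)\le1$. In particular $\gamma_{R_q}(\wt w)\le1$. The statement obtained by exchanging rows and columns also holds.
\end{lem}

\begin{proof}
We first show that $\|w\|_{jcb}\le1$. Take $x,y,s,t$ as in \eqref{prob}. Since $\frac1r=\al(1-\theta)=\al\theta+\be$, the Cauchy--Schwarz inequality bounds the square of $\sum s_it_j|w(x_{ij},y_{ij})|$ by
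\[
\sum_{i,j}\big(\la_i^\al f_1(x_{ij}x_{ij}^*)\big)^{1-\theta}\big(\nu_j^\al f_2(x_{ij}^*x_{ij})\big)^\theta\ \cdot\ \sum_{i,j}\nu_j^\be g(y_{ij}^*y_{ij}).
\]
This is at most one by H\"older's inequality and \eqref{diag}.

Let $H$ be the Hilbert space obtained from $L_q(N)$ and the seminorm $g(b^*b)^{1/2}$. The canonical map $J:L_q(N)\to H_q^c$ is completely contractive by \cite[Remark 2.5]{X1}. (For $q=2$ it is a contraction between $OH$ spaces.) For $a\in E$, the functional $w(a,\cdot)$ induces a functional on $\overline{J(F)}$. Extend it by zero on the orthogonal complement, and call the result $v(a)\in H^*$.

The form $(a,\xi)\mapsto v(a)(\xi)$ on $E\times H_q^c$ satisfies the hypothesis of the lemma, because $\|\xi\|^2=\xi^*\xi$ for a column $\xi$. By the first step, $v$ is a complete contraction from $E$ into the $q$-row space $(H_q^c)^*$. We take $\wt W=J^*v$.
\end{proof}

\section{A Khintchine inequality with constant one}\label{khin}

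Let $G_1,G_2,\dots$ be independent $\ell\times\ell$ random matrices whose entries are independent centered complex Gaussian variables of variance $1/\ell$. Let $(a_k)$ be a finite sequence in $E$. A random element $X$ of $S_p^\ell[E]$ will be called a \emph{lift} of $(a_k)$ if
\[
\E\Big[\overline{G_h(i,j)}\,\Big(X-\sum_kG_k\ot a_k\Big)\Big]=0\qquad\text{for all }h,i,j.
\]

\begin{prop}\label{K}
Let $2\le p\le\infty$, and let $E\subset L_p(M)$ and $\kappa$ be as in Theorem \ref{G}. Every finite sequence $a=(a_k)\subset E$ has lifts $X_\ell$ such that
\begin{equation}\label{K1}
\limsup_{\ell\to\infty}\ \ell^{-1/p}\big(\E\|X_\ell\|_p^2\big)^{1/2}\le\kappa\,[a]_p.
\end{equation}
For $p<\infty$ one can take $X_\ell=\sum_kG_k\ot a_k$.
\end{prop}

For finite $p$ we deduce this from an $L_\infty$-estimate by cutting down the coefficients. This method is that of Dirksen and Ricard \cite{DR} (see also \cite{CR}), and we arrange it so that no constant is lost.

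\begin{proof}
Put $\si=(\sum a_ka_k^*)^{1/2}$ and $\si'=(\sum a_k^*a_k)^{1/2}$, so that $[a]_p=\|\si\|_p+\|\si'\|_p$.

\smallskip\noindent{\it Step 1: $p<\infty$, $M$ has a normal faithful tracial state $\tau$, and $a_k\in M$.}
Let $c_k=T_k+T_{-k}^*$ be a free circular system, where the $T_{\pm k}$ are creation operators on the full Fock space. Put $x=\sum c_k\ot a_k$, and write $\tau$ also for the product trace. The $T_{\pm k}$ are isometries with orthogonal ranges, so
\begin{equation}\label{inf}
\|x\|_\infty\le\|\si\|_\infty+\|\si'\|_\infty.
\end{equation}
Given $s,t>0$, let $v=\min(1,s/\si)$ and $w=\min(1,t/\si')$, by functional calculus. Then
\[
\sum_k(va_kw)(va_kw)^*\le v\si^2v\le s^2,\qquad \sum_k(va_kw)^*(va_kw)\le t^2.
\]
Hence $\|vxw\|_\infty\le s+t$ by \eqref{inf}. The conditional expectation of $x^*x$ onto $M$ is $\si'^2$. By concavity of the square root,
\[
\|x(1-w)\|_1\le\tau\big(((1-w)\si'^2(1-w))^{1/2}\big)=\tau\big((\si'-t)_+\big).
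\]
In the same way $\|(1-v)x\|_1\le\tau((\si-s)_+)$.

Let $z^\downarrow$ denote the singular value function of an operator $z$. Recall (see \cite{FK}) that
\[
\int_0^hz^\downarrow=\inf_{z=z_1+z_2}\big(\|z_1\|_1+h\|z_2\|_\infty\big)=\inf_{s>0}\big(hs+\tau((|z|-s)_+)\big).
\]
The decomposition $x=vxw+(1-v)x+vx(1-w)$ therefore gives, after minimizing over $s$ and $t$,
\[
\int_0^hx^\downarrow\le\int_0^h(\si^\downarrow+\si'^\downarrow)\qquad(h>0).
\]
By the Hardy--Littlewood--P\'olya theorem, $\|x\|_p\le\|\si\|_p+\|\si'\|_p$.

Let $X_\ell=\sum G_k\ot a_k$. By Voiculescu's theorem \cite{V}, $\ell^{-1}\E\|X_\ell\|_{2m}^{2m}\to\|x\|_{2m}^{2m}$ for every integer $m\ge1$. The distribution of $|x|$ has compact support. So the mean spectral distributions of $|X_\ell|$ converge weakly to it, and so do their moments of order $p$. Thus
\begin{equation}\label{K2}
\limsup_{\ell\to\infty}\big(\ell^{-1}\E\|X_\ell\|_p^p\big)^{1/p}\le[a]_p,
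\end{equation}
which implies \eqref{K1}.

\smallskip\noindent{\it Step 2: $p<\infty$ and $M$ is arbitrary.}
The $a_k$ lie in a $\si$-finite corner, so we may assume that $M$ is $\si$-finite. Haagerup's reduction theorem \cite[Theorems 2.1 and 3.1]{HJX} provides a von Neumann algebra $\mathcal R\supset M$ with a normal faithful state, and increasing finite subalgebras $\mathcal R_m$, with the following properties. The algebras $M$ and $\mathcal R_m$ are ranges of state preserving conditional expectations, and $\bigcup_mL_p(\mathcal R_m)$ is dense in $L_p(\mathcal R)$.

The resulting inclusions of $L_p$-spaces respect products, adjoints and matrix norms. By Step 1, inequality \eqref{K2} therefore holds for a dense set of sequences in $L_p(\mathcal R)$. Both of its sides are continuous in $(a_k)$, since $\sup_\ell\ell^{-1}\E\|G_1\|_p^p<\infty$. So it holds for all sequences.

\smallskip\noindent{\it Step 3: $p=\infty$.}
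If $E$ is exact, \eqref{K1} for $X_\ell=\sum G_k\ot a_k$ is the estimate of Haagerup and Thorbj{\o}rnsen \cite{HT}, in the form given in \cite[Appendix A.3]{RV}.

If $E=M$, we use the truncation argument of Haagerup and Musat \cite{HM1}. Write $X=\sum G_k\ot a_k=\sum_l\gamma_lz_l$, where the $\gamma_l$ are independent standard complex Gaussian variables and $z_l\in M_\ell(M)$. Let
\[
\rho=\Big\|\sum z_lz_l^*\Big\|=\|\si\|^2,\qquad\rho'=\Big\|\sum z_l^*z_l\Big\|=\|\si'\|^2,\qquad c=[a]_\infty.
\]
Then $\rho+\rho'\le c^2$, and Wick's formula gives
\[
\|\E(X^*X)^2\|\le\rho'(\rho+\rho')\le\rho'c^2,\qquad\|\E(XX^*)^2\|\le\rho c^2.
\]
Let $X^{(1)}=X\min(1,c/(2|X|))$ and $Z=X-X^{(1)}$. Then $\|X^{(1)}\|\le c/2$ everywhere. Since $(t-c/2)_+\le t^2/(2c)$, we have $\|\E Z^*Z\|\le\rho'/4$ and $\|\E ZZ^*\|\le\rho/4$. By Bessel's inequality, the coefficients $z_l'=\E(\bar\gamma_lZ)$ satisfy
\[
\Big\|\sum z_l'z_l'^*\Big\|\le\rho/4,\qquad\Big\|\sum z_l'^*z_l'\Big\|\le\rho'/4.
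\]
Repeat the construction with $\sum\gamma_lz'_l$ and $c/2$, and so on. The series $\sum_mX^{(m)}$ converges uniformly to a lift whose norm is at most $c$ everywhere.
\end{proof}

\section{Weighted amplifications}\label{amp}

For a finite set $I$ and $s\in\mathbb R_+^I$, put
\[
u_s(x,y)=\sum_{i,j\in I}s_is_j\,u(x_{ij},y_{ij}),\qquad x\in S_p^I[E],\ y\in S_q^I[F].
\]

\begin{lem}\label{unw}
In the setting of Theorem \ref{G}, for all finite sequences $x=(x_k)\subset S_p^I[E]$ and $y=(y_k)\subset S_q^I[F]$,
\[
\Big|\sum_ku_s(x_k,y_k)\Big|\le\kappa\,\|u\|_{jcb}\,\|s\|_{2r}^2\,[x]_p\,[y]_q.
\]
\end{lem}

\begin{proof}
The subspace $S_p^I[E]$ of $L_p(M_I\ot M)$ satisfies our assumption on $E$, with the same $\kappa$. Let $X$ be the lift of $(x_k)$ of size $\ell$ given by Proposition \ref{K}. Let $Y=\sum\overline{G_k}\ot y_k$, the conjugation being entrywise. By the definition of a lift,
\[
\ell\sum_ku_s(x_k,y_k)=\E\sum_{i,j\le\ell}u_s\big(X(i,j),Y(i,j)\big).
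\]
Apply \eqref{test} with the index set $\{1,\dots,\ell\}\times I$ and the vector $1\ot s$. The modulus of the right side is at most
\[
\|u\|_{jcb}\,\ell^{1/r}\|s\|_{2r}^2\,\big(\E\|X\|_p^2\big)^{1/2}\big(\E\|Y\|_q^2\big)^{1/2}.
\]
Divide by $\ell$, recall that $\frac1r-1=-\frac1p-\frac1q$, and use Proposition \ref{K} for $X$ and for $Y$.
\end{proof}

The following choice of $(I,s)$ will serve for both theorems. Let $\rho_1,\dots,\rho_n$ be positive rational numbers and let $L\ge2$ be an integer. Put
\[
Q=\{1,\dots,L\}^n,\qquad d_m=D\rho_1^{m_1}\cdots\rho_n^{m_n}\quad(m\in Q).
\]
Here $D$ is a positive integer for which all $d_m$ are integers; any multiple of it would do as well. Let $I$ be a disjoint union of sets $I_m$, $m\in Q$, with $|I_m|=d_m$. Put $s_i=d_m^{-1/2r}$ for $i\in I_m$.

A pair $(k,m)$ with $m_k<L$ will be called an \emph{edge}. For an edge, $m'$ denotes the point of $Q$ obtained from $m$ by adding one to the $k$-th coordinate. We have
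\begin{equation}\label{lat}
d_{m'}=\rho_kd_m,\qquad\|s\|_{2r}^2=|Q|^{1/r},\qquad\#\{m:(k,m)\text{ is an edge}\}=\Big(1-\frac1L\Big)|Q|.
\end{equation}

\section{Splitting a bilinear form}\label{split}

By a quadratic form we mean the square of a Hilbertian seminorm. The case $\theta=0$ of the next proposition, with constant one, is due to Pisier and appears as \cite[Proposition 5.1]{X1}. We reduce the general case to it by a spectral decomposition, as in the $J$-method of real interpolation. The blocks are taken wider as $\theta$ decreases, and this keeps the constant bounded.

\begin{prop}\label{dec}
Let $A_1,A_2$ and $B_1,B_2$ be quadratic forms on complex vector spaces $E$ and $F$ respectively, and let $0\le\theta\le\frac12$. Set
\[
\Phi_1(a,b)=\big(A_1(a)^{1-\theta}A_2(a)^\theta B_1(b)\big)^{1/2},\qquad
\Phi_2(a,b)=\big(A_1(a)^{\theta}A_2(a)^{1-\theta}B_2(b)\big)^{1/2}.
\]
Every bilinear form $u$ with $|u|\le\Phi_1+\Phi_2$ is a sum of bilinear forms $u_1,u_2$ with $|u_i|\le4\Phi_i$.
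\end{prop}

\begin{proof}
We may assume $\theta>0$. Let $H$ be the Hilbert space obtained from $(E,A_1+A_2)$ by separation and completion. The forms $A_1,A_2$ and the functionals $u(\cdot,b)$ pass to $H$, and the hypothesis remains valid there. Write
\[
A_2(a)=\langle a,Pa\rangle,\qquad A_1(a)=\langle a,(1-P)a\rangle,\qquad0\le P\le1.
\]
For $m\in\mathbb Z$, let $H_m$ be the spectral subspace of $P$ for the set of $t\in(0,1)$ such that $2^m\le(t/(1-t))^\theta<2^{m+1}$. Let $a_m$ be the projection of $a$ onto $H_m$.

By hypothesis, $u(\cdot,b)$ vanishes on $\ker P$ and on $\ker(1-P)$. Hence $u(a,b)=\sum_mu(a_m,b)$. Also $\sum_mA_i(a_m)\le A_i(a)$, and
\begin{equation}\label{block}
2^{m/\theta}A_1\le A_2\le2^{(m+1)/\theta}A_1\quad\text{on }H_m.
\end{equation}
It follows that on $H_m\times F$
\[
|u(a,b)|\le\big(2^{m+1}A_1(a)B_1(b)\big)^{1/2}+\big(2^{-m}A_2(a)B_2(b)\big)^{1/2}.
\]
By Pisier's result, $u=u_{1,m}+u_{2,m}$ on $H_m\times F$, with $|u_{1,m}|$ bounded by the first term and $|u_{2,m}|$ by the second. Put $u_i(a,b)=\sum_mu_{i,m}(a_m,b)$.

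For $i=1$, absolute convergence of this series and the required bound both follow from
\begin{equation}\label{sum}
\sum_m\big(2^{m+1}A_1(a_m)\big)^{1/2}\le4\big(A_1(a)^{1-\theta}A_2(a)^\theta\big)^{1/2}.
\end{equation}
If $A_1(a)A_2(a)=0$, then all $a_m$ vanish. Otherwise put $\delta=(A_2(a)/A_1(a))^\theta$. By the Cauchy--Schwarz inequality, the terms with $2^m\le\delta$ contribute at most
\[
\Big(A_1(a)\sum_{2^m\le\delta}2^{m+1}\Big)^{1/2}\le2\big(\delta A_1(a)\big)^{1/2}.
\]
For the other terms use $A_1(a_m)\le2^{-m/\theta}A_2(a_m)$. Since $(1-\theta)/\theta\ge1$, they contribute at most
\[
\Big(2A_2(a)\sum_{2^m>\delta}2^{-m(1-\theta)/\theta}\Big)^{1/2}\le2\big(\delta^{-(1-\theta)/\theta}A_2(a)\big)^{1/2}=2\big(\delta A_1(a)\big)^{1/2}.
\]
This proves \eqref{sum}. Exchanging $A_1$ with $A_2$ and $m$ with $-m-1$ preserves \eqref{block}, and gives the estimate for $u_2$.
\end{proof}

\section{Proof of Theorem \ref{G}}\label{pfG}

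i) $\Rightarrow$ ii). By continuity we may assume that the $\mu_k$ are rational. Use the construction of section \ref{amp} with $\rho_k=\mu_k^2$. For each edge $(k,m)$ and each $i\in I_m$, $j\in I_{m'}$, put
\[
x_{k,i,j}=(d_md_{m'})^{-\frac14-\frac1{2p}}\,e_{ij}\ot a_k,\qquad
y_{k,i,j}=(d_md_{m'})^{-\frac14-\frac1{2q}}\,e_{ij}\ot b_k.
\]
The matrices $\sum x_{k,i,j}x_{k,i,j}^*$ and $\sum x_{k,i,j}^*x_{k,i,j}$ are diagonal. By \eqref{lat},
\[
d_{m'}(d_md_{m'})^{-\frac12-\frac1p}=d_m^{-2/p}\mu_k^{\al},\qquad
d_m(d_md_{m'})^{-\frac12-\frac1p}=d_{m'}^{-2/p}\mu_k^{-\al}.
\]
So their diagonal entries at a point of $I_m$ are dominated by
\[
d_m^{-2/p}\sum_k\mu_k^\al a_ka_k^*\qquad\text{and}\qquad d_m^{-2/p}\sum_k\mu_k^{-\al}a_k^*a_k
\]
respectively. Since $|I_m|=d_m$, it follows that $[x]_p\le|Q|^{1/p}[a]_{p,\mu}$. In the same way $[y]_q\le|Q|^{1/q}[b]_{q,\mu}$.

On the other hand, $\frac1{2r}+\frac12+\frac1{2p}+\frac1{2q}=1$ gives
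\[
u_s(x_{k,i,j},y_{k,i,j})=(d_md_{m'})^{-1}u(a_k,b_k).
\]
Each edge $(k,m)$ thus contributes exactly $u(a_k,b_k)$ to the sum over $k,i,j$. Lemma \ref{unw} and \eqref{lat} yield
\[
\Big(1-\frac1L\Big)|Q|\,\Big|\sum_ku(a_k,b_k)\Big|\le\kappa\|u\|_{jcb}\,|Q|^{\frac1r+\frac1p+\frac1q}\,[a]_{p,\mu}[b]_{q,\mu}.
\]
The exponent of $|Q|$ on the right is one. Letting $L\to\infty$, we obtain $K_2\le\kappa K_1$.

\medskip

ii) $\Rightarrow$ i). Take $x,y,s,t$ as in \eqref{prob}, and apply \eqref{G2} to
\[
a_{ij}=(\la_i\nu_j)^{\al/4}x_{ij},\qquad b_{ij}=(\la_i\nu_j)^{\be/4}y_{ij},\qquad\mu_{ij}=(\la_i/\nu_j)^{1/2}.
\]
Then $u(a_{ij},b_{ij})=s_it_ju(x_{ij},y_{ij})$, while \eqref{diag} gives $[a]_{p,\mu}\le2$ and $[b]_{q,\mu}\le2$. By Lemma \ref{norm}, $K_1\le4K_2$.

\medskip

ii) $\Rightarrow$ iii). Consider the weak* compact convex set $\mathcal P_p(M)^2\times\mathcal P_q(N)^2$. For a point $(f_1,f_2,g_1,g_2)$ of this set, write
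\[
A_1(a)=f_1(aa^*),\quad A_2(a)=f_2(a^*a),\quad B_1(b)=g_1(b^*b),\quad B_2(b)=g_2(bb^*).
\]
Finite sequences $(a_k),(b_k),(\mu_k)$ define on this set the continuous affine function
\[
\sum_k\Big[K_2\big(\mu_k^\al A_1(a_k)+\mu_k^{-\al}A_2(a_k)+\mu_k^\be B_2(b_k)+\mu_k^{-\be}B_1(b_k)\big)-|u(a_k,b_k)|\Big].
\]
These functions form a convex cone. Each of them has a nonnegative maximum. To see this, apply \eqref{G2} after multiplying the $a_k$ by suitable unimodular scalars, and use
\[
(t_1+t_2)(t_3+t_4)\le t_1^2+t_2^2+t_3^2+t_4^2.
\]
By the minimax theorem, there is a point at which all these functions are nonnegative. Fix such a point. Take sequences of length one, replace $(a,b)$ by $(ta,b/t)$, and minimize over $t>0$. We get
\[
|u(a,b)|^2\le4K_2^2\,(\mu^\al A_1+\mu^{-\al}A_2)(\mu^\be B_2+\mu^{-\be}B_1)\qquad\text{for all }\mu>0,
\]
where $A_i=A_i(a)$ and $B_i=B_i(b)$.

If $A_1A_2>0$, choose $\mu^\al=(A_2/A_1)^{1/2}$. Then $\mu^\be=(A_2/A_1)^{1/2-\theta}$, and
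\[
|u(a,b)|^2\le8K_2^2\,\big(A_1^{1-\theta}A_2^\theta B_1+A_1^\theta A_2^{1-\theta}B_2\big).
\]
If $A_1A_2=0$, replace $A_i$ by $A_i+\varepsilon$ and let $\varepsilon\to0$. This proves \eqref{G3} with $K_3\le2\sqrt2K_2$.

\medskip

iii) $\Rightarrow$ iv). By Proposition \ref{dec}, $u=u_1+u_2$, where $|u_i|$ is at most $4K_3$ times the $i$-th term in the bracket of \eqref{G3}. Lemma \ref{one} then gives $K_4\le4K_3$.

\medskip

iv) $\Rightarrow$ v) $\Rightarrow$ i). Factor $\wt u_1=w_1v_1$ through $H_q^r$ and $\wt u_2=w_2v_2$ through $K_q^c$, with $\|v_i\|_{cb}\le1$ and $\|w_i\|_{cb}\le K_4+\varepsilon$. The map $(v_1,v_2):E\to H_q^r\oplus_qK_q^c$ has c.b.\ norm at most $2^{1/q}$. The map $(\xi,\eta)\mapsto w_1\xi+w_2\eta$ has c.b.\ norm at most $2^{1/q'}(K_4+\varepsilon)$. Their composition is $\wt u$, so $K_5\le2K_4$. The inequality $K_1\le K_5$ holds by the definition of $\gamma_X$.

\medskip

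It remains to prove the assertions of optimality. Let $p=q$, let $E=R_p$ and $F=C_p$ inside $S_p$, and let $u$ be their canonical pairing. Then $K_1=1$. Taking $a_k=e_{1k}$, $b_k=e_{k1}$ and $\mu_k=1$ for $k\le n$, we get
\[
n\le K_2\,(n^{1/2}+n^{1/p})^2.
\]
Letting $n\to\infty$ shows that $K_2=K_1$ for this form.

For arbitrary $p,q$, let $M=N=E=F=\C$ and $u(a,b)=ab$. Again $K_1=1$. The arithmetic-geometric mean and Cauchy--Schwarz inequalities give $[a]_{p,\mu}\ge2(\sum|a_k|^2)^{1/2}$, and similarly for $b$. Hence $K_2\le\frac14$, and $K_1=4K_2$. \qed

\medskip\noindent{\bf Remark.} Some assumption on $E$ is necessary when $p=\infty$. Realize $E=R_q$ inside $B(H)$, and pair it with $F=C_q$. For the first $n$ basis vectors, interpolation between $R$ and $C$ gives $[a]_\infty\le2n^{1/2q'}$, while $[b]_q\le2n^{1/2}$. Since $q'>1$, inequality \eqref{G2} fails for large $n$.

\section{Proof of Theorem \ref{S}}\label{pfS}

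We have $\|M_\f\|_{cb}=\|u\|_{jcb}$, where $u(x,y)=\sum_\Lambda\f_{ij}x_{ij}y_{ij}$ on $S_p^\Lambda\times S_q$. It suffices to consider finitely supported matrices. We keep the notation $\al=1-\frac2p$ and $\be=1-\frac2q$.

\smallskip\noindent{\it Upper bound.} Suppose that $|\f_{ij}|\le\xi_i\zeta_j$ with $\|\xi\|_{2r}=\|\zeta\|_{2r}=1$, and let $\|s\|_{2r}=\|t\|_{2r}=1$. View $x\in S_p^n[S_p^\Lambda]$ and $y\in S_q^n[S_q]$ as scalar matrices on $\ell_2^n\ot\ell_2$. Let $\la$ and $\nu$ be the diagonal matrices of trace one given by $(s\ot\xi)^{2r}$ and $(t\ot\zeta)^{2r}$. By the Cauchy--Schwarz and H\"older inequalities, the left side of \eqref{test} is at most
\[
\|\la^{\al/4}x\nu^{\al/4}\|_2\,\|\la^{\be/4}y\nu^{\be/4}\|_2\le\|x\|_p\|y\|_q.
\]
Thus $\|u\|_{jcb}\le1$.

\smallskip\noindent{\it Lower bound.} Let $\pi$ be a probability measure on $\Lambda$ with positive masses $\pi_1,\dots,\pi_n$ at distinct points $(i_k,j_k)$. Let $\la$ and $\nu$ be its two marginals, and put $\f_k=\f_{i_kj_k}$. We claim that
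\begin{equation}\label{pi}
\sum_k\pi_k\,|\f_k|\,(\la_{i_k}\nu_{j_k})^{-1/2r}\le\|u\|_{jcb}.
\end{equation}
By continuity we may assume that the $\pi_k$ are rational. Use the construction of section \ref{amp} with $\rho_k=\nu_{j_k}/\la_{i_k}$. For an edge $(k,m)$ put
\[
h_{k,m}=\frac{\la_{i_k}}{d_m}=\frac{\nu_{j_k}}{d_{m'}},\qquad n_{k,m}=\frac{\pi_k}{h_{k,m}},
\]
and choose $D$ so that all $n_{k,m}$ are integers.

For fixed $m$ and $i$, the numbers $n_{k,m}$ with $i_k=i$ have sum at most $d_m$. So we can attach to these edges disjoint subsets of $I_m$ of sizes $n_{k,m}$. Likewise, for fixed $m'$ and $j$, we attach disjoint subsets of $I_{m'}$ of sizes $n_{k,m}$ to the edges that end at $m'$ and have $j_k=j$. Every edge now carries two sets of the same size. Let $V_{k,m}\in M_I$ be the $0$--$1$ matrix of a bijection between them, the first set indexing rows and the second columns.

Choose unimodular scalars $\omega_k$ with $\omega_k\f_k=|\f_k|$. Summing over all edges, put
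\[
x=\sum h_{k,m}^{1/p}\,V_{k,m}\ot e_{i_kj_k},\qquad y=\sum\omega_kh_{k,m}^{1/q}\,V_{k,m}\ot e_{i_kj_k}.
\]
These scalar matrices have at most one nonzero entry in each row and in each column. Since $\sum n_{k,m}h_{k,m}\le|Q|$, we have $\|x\|_p\le|Q|^{1/p}$ and $\|y\|_q\le|Q|^{1/q}$. The contribution of the edge $(k,m)$ to $u_s(x,y)$ is
\[
n_{k,m}\,(d_md_{m'})^{-1/2r}\,h_{k,m}^{1-1/r}\,|\f_k|=\pi_k\,|\f_k|\,(\la_{i_k}\nu_{j_k})^{-1/2r}.
\]
By \eqref{test} and \eqref{lat}, the left side of \eqref{pi} is at most $(1-\frac1L)^{-1}\|u\|_{jcb}$. Letting $L\to\infty$ proves the claim.

Now let $\Lambda_0$ be a nonempty finite subset of $\Lambda$ on which $\f$ does not vanish. Minimize $\sum_i\xi_i^{2r}+\sum_j\zeta_j^{2r}$, over the rows and columns that meet $\Lambda_0$, under the constraints
\[
\log\xi_i+\log\zeta_j\ge\log|\f_{ij}|\qquad((i,j)\in\Lambda_0).
\]
A minimizer exists by compactness. The constraints are affine in the logarithms, so there are Lagrange multipliers $w_{ij}\ge0$ such that
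\[
\sum_jw_{ij}=\xi_i^{2r},\qquad\sum_iw_{ij}=\zeta_j^{2r},\qquad w_{ij}=0\ \text{ unless }\ \xi_i\zeta_j=|\f_{ij}|.
\]
Let $T=\sum w_{ij}=\|\xi\|_{2r}^{2r}=\|\zeta\|_{2r}^{2r}$. For $\pi=w/T$, the left side of \eqref{pi} equals $T^{1/r}$. Hence $\|\xi\|_{2r}=\|\zeta\|_{2r}\le\|u\|_{jcb}^{1/2}$.

Finally, let $\Lambda_0$ increase to the support of $\f$, and extract a subsequence along which $\xi$ and $\zeta$ converge coordinatewise. The limits satisfy $|\f_{ij}|\le\xi_i\zeta_j$ on $\Lambda$ and $\|\xi\|_{2r}\|\zeta\|_{2r}\le\|u\|_{jcb}$. \qed

\section{Applications}\label{appl}

We begin with extension and approximation. For $p=q$, compare \cite[Corollaries 7.3 and 7.4]{X1}.

\begin{cor}
In the setting of Theorem \ref{G}, let $u$ be j.c.b.\ and put $K=16\sqrt2\,\kappa\|u\|_{jcb}$. Then $u$ extends to a form on $E\times L_q(N)$ of j.c.b.\ norm at most $K$. Moreover, $\wt u$ is a pointwise limit of finite rank maps of c.b.\ norm at most $K$.
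\end{cor}

\begin{proof}
Consider the forms $u_1,u_2$ in the proof of iii) $\Rightarrow$ iv). By Lemma \ref{one}, each extends to $E\times L_q(N)$ with j.c.b.\ norm at most $4K_3\le K/2$. For the second assertion, insert finite rank orthogonal projections into their factorizations. Such projections are completely contractive on $H_q^r$ and $H_q^c$.
\end{proof}

When $q<p$, the roles of the two variables cannot be exchanged.

\begin{prop}
Let $2\le q<p\le\infty$. There are $E,F$ as in Theorem \ref{G} and a j.c.b.\ form $u$ on $E\times F$ with the following properties.
\begin{enumerate}[{\rm i)}]
\item $u$ has no j.c.b.\ extension to $L_p(M)\times F$.
\item $\wt u$ does not factor through $R_t\oplus_tC_t$ for any $t\in[2,\infty]$ other than $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=B(\ell_2)\oplus B(\ell_2)$. Let $E\subset R_p\oplus_pC_p\subset L_p(M)$ be the closed span of the vectors $a_k=(e_{1k},e_{k1})$; it is exact when $p=\infty$. Let $F=C_q$ and $u(a_k,e_{l1})=\delta_{kl}$.

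Take for $f_1$ and $f_2$ the $(1,1)$ entries of the first and second components. For $a=\sum\xi_ka_k$ we have $f_1(aa^*)=f_2(a^*a)=\|\xi\|_2^2$. So $u$ is j.c.b.\ by Lemma \ref{one}. The map $\wt u:E\to R_q$ is a Banach space isomorphism, hence it is not compact.

For $t\ne q$, the c.b.\ maps $R_t\to R_q$ belong to the Schatten class of index $2tq/|t-q|$ (see \cite{X2}), and so are compact. If $t\ge2$ and $t\ne q$, then also $t'\ne q$, and the same applies to maps from $C_t=R_{t'}$ to $R_q$. Thus every c.b.\ map $R_t\oplus_tC_t\to R_q$ is compact. This proves ii), and the case $t=p$ proves i).
\end{proof}

Schur multipliers, in contrast, extend with no loss. The following is immediate from Theorem \ref{S}.

\begin{cor}
Let $p,q$ be as in Theorem \ref{S}. The c.b.\ norm of $M_\f:S_p^\Lambda\to S_{q'}$ depends only on $|\f|$ and is increasing in $|\f|$. Extending $\f$ by zero gives a multiplier $S_p\to S_{q'}$ with the same c.b.\ norm.
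\end{cor}

We end with two questions on constants that we have not been able to settle.

\begin{pb}
For fixed $2\le q<p<\infty$, find the least $c$ such that $K_2\le cK_1$ in Theorem \ref{G}. Our results give $\frac14\le c\le1$.
\end{pb}

\begin{pb}
Let $2<p=q<\infty$, $E=L_p(M)$ and $F=L_p(N)$. Does \eqref{xu} hold with $K=\|u\|_{jcb}$, as it does for $p=\infty$ by \cite{HM2}?
\end{pb}

\end{document}
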